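\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{stat}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\aone}{\mathfrak a_1}
\newcommand{\Ud}{\dot{\mathrm U}_q}
\newcommand{\Udd}{\ddot{\mathrm U}_q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bK}{\mathbf K}
\newcommand{\bc}{\mathbf c}
\newcommand{\sX}{\mathsf X}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sign}{\operatorname{sign}}

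\begin{document}
\title[Weight-finite modules over $\Ud(\aone)$ and $\Udd(\aone)$ revisited]{A short classification of weight-finite modules in type $\aone$, with a correction in the double quantum affine case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mounzer and Zegers stated a classification of the simple weight-finite modules over the double quantum affine algebra $\Udd(\aone)$ by $t$-dominant highest $t$-weight spaces. We show that this statement is false, and we prove the correct classification directly from the defining relations. All the currents $\bX^\pm_r(z)$ vanish on every weight-finite module. Apart from the action of a grading operator, the simple weight-finite modules are therefore sixteen characters. The first part of their theorem and the ``only if'' half of the second follow, once two signs are corrected and the constant Drinfel'd polynomial is admitted. The ``if'' half fails for every nonconstant Drinfel'd polynomial. Requiring continuity for their topology saves it only by making it empty. We also prove in a few lines their theorem that simple weight-finite modules over the quantum affine algebra $\Ud(\aone)$ are finite-dimensional.
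\end{abstract}

\maketitle

\section{Introduction}
Chari and Pressley \cite{CP91} showed that the simple finite-dimensional modules over the quantum affine algebra $\Ud(\aone)$ are parametrized, up to twists, by polynomials. Looking for a toroidal counterpart, Mounzer and Zegers introduced in \cite{MZ19} the double quantum affinization $\Udd(\aone)$, whose currents $\bX^\pm_r(z)$ carry a second loop index $r\in\Z$. In \cite{MZ20} they replaced finite dimension by \emph{weight-finiteness}, which asks for only finitely many classical weights, and stated two classification results. The first says that simple weight-finite modules over $\Ud(\aone)$ are finite-dimensional. The second, their main theorem, says that simple weight-finite modules over $\Udd(\aone)$ are classified by $t$-dominant modules over a subalgebra $\Udd^0(\aone)$. We recall it as statement \ref{stat:MZ}. Their argument uses a comparison with the quantum toroidal algebra, the theorem of Chari and Pressley, and evaluation modules built from completed Heisenberg algebras. We know of no other proof, and of no earlier correction.

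The main theorem of \cite{MZ20} cannot be proved at its stated strength, because it is false. What we prove instead is a complete classification of the same modules, theorem \ref{thm:class}, which decides every clause of the original statement. A weight-finite module is annihilated by all the $\bX^\pm_r(z)$, so no nonconstant Drinfel'd polynomial ever occurs. The necessary conditions of \cite{MZ20} follow at once, after small corrections. The sufficient condition fails: for every nonconstant Drinfel'd polynomial we construct a simple module whose highest $t$-weight space is $t$-dominant and which is not weight-finite. One might hope to avoid these examples by admitting only modules that are continuous for the topology of \cite{MZ20}. We show that the $\bX^\pm_r(z)$ then vanish on \emph{all} Hausdorff modules. The classification is thus the same under both readings.

The reason is elementary. When the central elements act trivially, the commutator $[\bX^+_r(v),\bX^-_s(z)]$ is supported on $v=q^{2(r+s)}z$, and for $r=-s$ it does not depend on $s$. Commuting $\bX^+_{-s}(v)$ with a vanishing product of currents $\bX^-$ therefore gives an identity that is polynomial in $q^{2s}$. Since $s$ is arbitrary, we may replace $q^{2s}$ by $0$, and this forces shorter products to vanish too. The reader who wants only this argument can go from definition \ref{def:Udd} to lemma \ref{lem:key} and proposition \ref{prop:ten}. No result of \cite{MZ19,MZ20} is used, except the elementary fact that their twists $\tau$ and $\sigma$ are automorphisms.

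Several ingredients have earlier sources. Mounzer and Zegers isolate one $\delta$-supported term by multiplying with a polynomial in the proof of \cite[Theorem 2.11]{MZ20}, and they let the loop index vary in the proof of \cite[Theorem 4.21]{MZ20}. Our addition is to treat $q^{2s}$ as a free variable. In the quantum affine case, the closest earlier result is the finite-dimensionality of the Weyl modules of Chari and Pressley \cite{CP01,CP00}. Our argument is shorter because it exploits the local finiteness built into the definition of weight-finiteness. The counterexamples come from the usual construction of simple highest weight modules as quotients of a free algebra, as in \cite{Kac}, with a finiteness argument of the kind used in \cite{MY}.

Section \ref{sec:aff} treats the quantum affine algebra. Section \ref{sec:daff} recalls $\Udd(\aone)$ and examines its topology. The classification is proved in section \ref{sec:tweight} and the counterexamples are built in section \ref{sec:counter}. The appendix contains a standard lemma on $\mathrm U_q(\aone)$.

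\subsection*{Notations and conventions}
Definitions and numbering refer to the arXiv text of \cite{MZ20} from July 2020; we have not compared them with journal versions. We drop the Dynkin index $1$ from all generators. The ground field is $\F=\mathbb K(q)$, with $\mathbb K$ algebraically closed of characteristic $0$, and eigenvalues are taken in an algebraic closure of $\F$. We write $\N=\{0,1,\dots\}$, $[n]_q=(q^n-q^{-n})/(q-q^{-1})$ and $\delta(z)=\sum_{n\in\Z}z^n$. The expansion of a rational function $f$ in powers of $z^{\pm1}$ is denoted by $(f)_{|z|^{\pm1}\ll1}$.

Two facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] A polynomial in $x$ with coefficients in an $\F$-vector space is zero if it vanishes at $x=q^{2s}$ for all $s\in\Z$.
\item[(F2)] Let $k$ be an invertible, locally finite operator with at most $n$ eigenvalues. If $ky_i=q^{\pm2}y_ik$ for $i=1,\dots,n$, always with the same sign, then $y_1\cdots y_n=0$. Otherwise the $y_i$ would carry a generalized eigenvector through $n+1$ distinct eigenvalues.
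\end{enumerate}

\section{Weight-finite modules over the quantum affine algebra $\Ud(\aone)$}
\label{sec:aff}
Let $\Ud'(\aone)$ be the quantum affine algebra without its grading operator, with Drinfel'd generators $C^{\pm1/2}$, $k^{\pm1}$, $h_r$ ($r\neq0$) and $x^\pm_m$ ($m\in\Z$). Let $\Ud^\pm$ be the subalgebra generated by the $x^\pm_m$, and let $\Ud^0$ be generated by $C^{\pm1/2}$, $k^{\pm1}$ and the $h_r$. The element $k$ is central in $\Ud^0$, and the defining relations give
\begin{equation}\label{eq:aff}
kx^\pm_m=q^{\pm2}x^\pm_mk\,,\qquad [h_r,x^\pm_0]=\pm\frac{[2r]_q}{r}\,C^{\mp|r|/2}x^\pm_r\,,\qquad \Ud'(\aone)=\Ud^-\,\Ud^0\,\Ud^+\,.
\end{equation}

\begin{defn}[{\cite[Definitions 2.7 and 2.10]{MZ20}}]
A $\Ud'(\aone)$-module is \emph{weight-finite} if it is a countable direct sum of indecomposable locally finite-dimensional $\Ud^0$-modules and $k$ has finitely many eigenvalues on it.
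\end{defn}

\begin{thm}\label{thm:aff}
Every finitely generated weight-finite $\Ud'(\aone)$-module is finite-dimensional. In particular, the simple weight-finite modules are exactly the simple finite-dimensional ones.
\end{thm}
\begin{proof}
Let $W$ be a finite-dimensional $\Ud^0$-submodule of a weight-finite module, and fix a sign. Put $W_0=W$ and $W_{n+1}=\Ud^0x^\pm_0W_n$. Each $W_n$ is finite-dimensional by local finiteness, and $W_n=0$ for large $n$ by (F2). By \eqref{eq:aff}, every $x^\pm_r$ lies in the span of $\Ud^0x^\pm_0\Ud^0$, so $x^\pm_rW_n\subseteq W_{n+1}$. Hence $W^\pm=\sum_nW_n$ is finite-dimensional and stable under $\Ud^0$ and $\Ud^\pm$. Finally, $\Ud'(\aone)W\subseteq(W^+)^-$, and any finite set of generators lies in some $W$.
\end{proof}

This is the finite-dimensionality assertion of \cite[Theorem 2.11]{MZ20}, with no assumption of simplicity or on $C^{1/2}$. The simple finite-dimensional modules are listed in \cite{CP91}; see \cite[Theorem 3]{CP00} for a ground field that is not algebraically closed.

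\section{The double quantum affinization $\Udd(\aone)$}
\label{sec:daff}
\subsection{Generators and relations}
\begin{defn}[{\cite[Definition 3.1]{MZ20}}]\label{def:Udd}
The generators of $\Udd(\aone)$ are $\sD_1^{\pm1}$, $\sD_2^{\pm1}$, $\sC^{\pm1/2}$ and the coefficients, or \emph{modes}, of the currents
\[
\bc^\pm(z)=\sum_{n\in\N}\sfc^\pm_{\pm n}z^{\mp n},\quad
\bK^\pm_0(z)=\sum_{n\in\N}\sK^\pm_{0,\pm n}z^{\pm n},\quad
\bK^\pm_{\pm m}(z)=\sum_{n\in\Z}\sK^\pm_{\pm m,n}z^{-n},\quad
\bX^\pm_r(z)=\sum_{n\in\Z}\sX^\pm_{r,n}z^{-n},
\]
where $m\geq1$ and $r\in\Z$. One sets $\bK^\pm_{\mp m}(z)=0$ for $m\geq1$. The elements $\sC^{\pm1/2}$ and $\sfc^\pm_{\pm n}$ are central. The element $\sfc:=\sfc^+_0$ has inverse $\sfc^-_0$, and $\sK:=\sK^-_{0,0}$ has inverse $\sK^+_{0,0}$. The elements $\sD_1$ and $\sD_2$ commute. Conjugation by $\sD_1$ multiplies $\bX^\pm_r(z)$ and $\bK^\pm_r(z)$ by $q^r$, and conjugation by $\sD_2$ replaces their argument by $z/q$. For $m,n\in\N$ and $r,s\in\Z$, the remaining relations are
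\begin{gather}
(v-q^{\pm2}z)(v-q^{2(m-n\mp1)}z)\bK^\pm_{\pm m}(v)\bK^\pm_{\pm n}(z)=(q^{\pm2}v-z)(q^{\mp2}v-q^{2(m-n)}z)\bK^\pm_{\pm n}(z)\bK^\pm_{\pm m}(v),\label{eq:KK}\\
(\sC q^{2(1-m)}v-z)(q^{2(n-1)}v-\sC z)\bK^+_m(v)\bK^-_{-n}(z)=(\sC q^{-2m}v-q^2z)(q^{2n}v-\sC q^{-2}z)\bK^-_{-n}(z)\bK^+_m(v),\label{eq:KK2}\\
(v-q^{\pm2}z)\bK^\pm_{\pm m}(v)\bX^\pm_r(z)=(q^{\pm2}v-z)\bX^\pm_r(z)\bK^\pm_{\pm m}(v),\label{eq:KX}\\
(\sC v-q^{2(m\mp1)}z)\bK^\pm_{\pm m}(v)\bX^\mp_r(z)=(\sC q^{\mp2}v-q^{2m}z)\bX^\mp_r(z)\bK^\pm_{\pm m}(v),\label{eq:KX2}\\
(v-q^{\pm2}z)\bX^\pm_r(v)\bX^\pm_s(z)=(q^{\pm2}v-z)\bX^\pm_s(z)\bX^\pm_r(v),\label{eq:XX}\\
(q-q^{-1})[\bX^+_r(v),\bX^-_s(z)]=\delta\Big(\frac{\sC v}{q^{2(r+s)}z}\Big)\gamma^-_s(z)\bK^+_{r+s}(v)-\delta\Big(\frac{\sC^{-1}v}{q^{2(r+s)}z}\Big)\gamma^+_{-r}(v)\bK^-_{r+s}(z),\label{eq:comm}
\end{gather}
where we abbreviate
\[
\gamma^\pm_s(z)=\prod_{p=1}^{|s|}\bc^\pm\big(\sC^{-1/2}q^{(2p-1)\sign(s)-1}z\big)^{-\sign(s)}\,.
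\]
\end{defn}

The subalgebra $\Udd'(\aone)$ is obtained by omitting $\sD_1^{\pm1}$ from the generators. The subalgebra $\Udd^0(\aone)$ is generated by $\sC^{\pm1/2}$ and the modes of all the $\bc$ and $\bK$ currents, and $\Udd^{0,0}(\aone)$ by $\sC^{\pm1/2}$ and the modes of $\bc^\pm(z)$ and $\bK^\pm_0(z)$. A module is of \emph{type $(1,0)$} if $\sC^{1/2}$ and $\bc^\pm(z)$ act on it as $1$.

\begin{rem}\label{rem:sums}
The right-hand side of \eqref{eq:comm} can involve infinite sums. It does not in type $(1,0)$, nor when $r+s=0$, $s=0<r$ or $r=0>s$. In the other cases we use only the following consequence of \eqref{eq:comm}: if $\sC^2$ acts as $1$, then
\begin{equation}\label{eq:support}
(\sC v-q^{2(r+s)}z)\,[\bX^+_r(v),\bX^-_s(z)]=0\qquad\text{for all }r,s\in\Z\,.
\end{equation}
Our results therefore do not depend on how those sums are interpreted.
\end{rem}

\subsection{$\mathrm U_q(\aone)$ subalgebras}
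The coefficient of $v$ in \eqref{eq:KX} and \eqref{eq:KX2}, with $m=0$ and lower signs, gives
\begin{equation}\label{eq:weight}
\sK\,\bX^\pm_r(z)=q^{\pm2}\,\bX^\pm_r(z)\,\sK\,.
\end{equation}
For $s,n\in\Z$, put
\begin{equation}\label{eq:triple}
e=\sX^+_{-s,n}\,,\qquad f=\sX^-_{s,-n}\,,\qquad k=-\sC^n\sfc^{-s}\sK\,.
\end{equation}
By \eqref{eq:weight} and the coefficient of $v^{-n}z^n$ in \eqref{eq:comm}, these elements satisfy the relations of $\mathrm U_q(\aone)$:
\begin{equation}\label{eq:sl2}
ke=q^2ek\,,\qquad kf=q^{-2}fk\,,\qquad [e,f]=\frac{k-k^{-1}}{q-q^{-1}}\,.
\end{equation}

\subsection{The topology}
Grade $\Udd(\aone)$ by conjugation with $\sD_2$, so that $\sX^\pm_{r,n}$ has degree $n$. Let $\dot\Omega_n$ be the two-sided ideal generated by the products $abc$ in which $a$ is homogeneous of degree at most $-n$ and $c$ is homogeneous of degree at least $n$. In \cite[Section 3.2]{MZ20}, these ideals are taken as a basis of neighbourhoods of $0$.

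\begin{prop}\label{prop:top}
Every $\sX^\pm_{r,m}$ belongs to $\bigcap_n\dot\Omega_n$. It therefore acts as zero on every Hausdorff topological module.
\end{prop}
\begin{proof}
Take $s=0$ and $n\in\N$ in \eqref{eq:triple}, and compute modulo $\dot\Omega_n$. We have $fe\equiv0$, so $[e,f]^2\equiv e(fe)f\equiv0$, that is, $(k^2-1)^2\equiv0$. For $X=\sX^\pm_{r,m}$, this gives both $X(k^2-1)^2\equiv0$ and $X(q^{\pm4}k^2-1)^2=(k^2-1)^2X\equiv0$. The two polynomials in $k$ are coprime, so $X\equiv0$. Thus $X$ lies in the closure of $\{0\}$, which acts as zero on a Hausdorff topological module.
\end{proof}

Unless continuity is mentioned, a module will mean a vector space with operators satisfying the relations. Topological modules are a special case.

\subsection{Automorphisms}
The automorphisms $\tau$ and $\sigma$ of \cite[Proposition 3.26]{MZ20} multiply $\sC^{1/2}$ by $\sqrt{-1}$ and by $-1$ respectively, and rescale the arguments of the currents. Both fix $\sfc$ and $\sK$. We need two more automorphisms:
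\begin{align*}
\rho&:\quad \bK^\pm_{\pm m}(z)\mapsto-\bK^\pm_{\pm m}(z)\,,\qquad \bX^+_r(z)\mapsto-\bX^+_r(z)\,;\\
\rho'&:\quad \bc^\pm(z)\mapsto-\bc^\pm(z)\,,\qquad \bK^-_{-m}(z)\mapsto(-1)^m\bK^-_{-m}(z)\,,\qquad \bX^-_s(z)\mapsto(-1)^s\bX^-_s(z)\,.
\end{align*}
Here $m\in\N$, and the other generators are fixed. Only relation \eqref{eq:comm} needs checking. Each of its terms is multiplied by $-1$ under $\rho$ and by $(-1)^s$ under $\rho'$.

\section{$t$-weight modules over $\Udd(\aone)$}
\label{sec:tweight}
\subsection{The statement of Mounzer and Zegers}
For $P\in\F[u]$ of degree $d$ with $P(0)=1$, set
\[
\kappa_P(z)=-q^{d}\,\frac{P(q^{-2}/z)}{P(1/z)}\,,\qquad \kappa^\pm_P(z)=\big(\kappa_P(z)\big)_{|z|^{\pm1}\ll1}\,.
\]

\begin{defn}[{\cite[Section 4]{MZ20}}]\label{def:tweight}\leavevmode
\begin{enumerate}[i.]
\item A $\Udd^0(\aone)$-module is \emph{$\ell$-weight} if it is a countable direct sum of indecomposable locally finite-dimensional $\Udd^{0,0}(\aone)$-modules, its \emph{$\ell$-weight spaces}.
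\item Such a module, of type $(1,0)$, is \emph{$\ell$-dominant} of degree $d\geq1$ if, on each $\ell$-weight space, $\bK^\pm_0(z)$ has generalized eigenvalue $\kappa_P^\pm(z)$ for some $P$ of degree $d$, called a \emph{Drinfel'd polynomial}. It is \emph{$t$-dominant} if, moreover, $P$ vanishes at two prescribed points whenever some $\bK^\pm_{\pm m}(z)$ with $m\geq1$ maps that space nontrivially to an $\ell$-weight space \cite[Definition 4.7]{MZ20}.
\item A $\Udd'(\aone)$-module is \emph{$t$-weight} if it is a countable direct sum of indecomposable $\ell$-weight $\Udd^0(\aone)$-modules, its \emph{$t$-weight spaces}. It is \emph{weight-finite} if, in addition, $\sK$ has finitely many eigenvalues.
\item A $t$-weight module is \emph{highest $t$-weight} if it is generated by a nonzero vector that lies in a $t$-weight space $M_0$ and is killed by all the $\bX^+_r(z)$. Then $M_0$ is called a \emph{highest $t$-weight space}.
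\end{enumerate}
\end{defn}

We shall not need the two points in ii. In all the modules we meet, the currents $\bK^\pm_{\pm m}(z)$ with $m\geq1$ vanish, and the condition is then void. We write $\F_P$ for a line on which $\sC^{1/2}$ and $\bc^\pm(z)$ act as $1$, $\bK^\pm_0(z)$ acts as $\kappa^\pm_P(z)$, and $\bK^\pm_{\pm m}(z)$ acts as $0$ for $m\geq1$. Theorems \ref{thm:class} and \ref{thm:counter} show that this is a $\Udd^0(\aone)$-module.

\begin{stat}[{\cite[Theorem 4.21]{MZ20}}]\label{stat:MZ}\leavevmode
\begin{enumerate}[i.]
\item A simple weight-finite $\Udd'(\aone)$-module is highest $t$-weight, and is the twist of one of type $(1,0)$ by an element of the group generated by $\tau$ and $\sigma$.
\item A simple highest $t$-weight $\Udd'(\aone)$-module of type $(1,0)$ is weight-finite if and only if its highest $t$-weight space is simple and $t$-dominant.
\end{enumerate}
\end{stat}

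\subsection{A vanishing theorem}
In this subsection we work with operators on a module $M$, and $\sD_1$, $\sD_2$ play no role. For $N\in\N$, consider the condition
\begin{equation}
\text{every product of $N+1$ modes $\sX^-_{s,n}$ acts as zero on $M$.}\tag{$\mathrm H_N$}
\end{equation}
By \eqref{eq:weight} and (F2), every weight-finite module satisfies $(\mathrm H_N)$ for some $N$.

\begin{lem}\label{lem:key}
Assume that $\sC^2=1$ and that $(\mathrm H_N)$ holds with $N\geq1$. Fix $s_1,\dots,s_N\in\Z$ and put
\[
\Pi=\bX^-_{s_1}(z_1)\cdots\bX^-_{s_N}(z_N)\,,\qquad R(y)=\prod_{j=1}^N(\sC y-q^{2s_j}z_j)\,,\qquad B_s(v)=(q-q^{-1})[\bX^+_{-s}(v),\sX^-_{s,0}]\,.
\]
Then, for every $s\in\Z$,
\begin{equation}\label{eq:key}
R(q^{2s}v)\,\Pi\,B_s(v)=0\qquad\text{and}\qquad R(q^{2s}v)\,B_s(v)\,\Pi=0\,.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:support}, the $j$th factor of $R(q^{2s}v)$ kills $[\bX^+_{-s}(v),\bX^-_{s_j}(z_j)]$. The Leibniz rule gives $R(q^{2s}v)[\bX^+_{-s}(v),\Pi]=0$. Now commute $\bX^+_{-s}(v)$ with the identities $\Pi\,\sX^-_{s,0}=0$ and $\sX^-_{s,0}\,\Pi=0$, and multiply by $R(q^{2s}v)$.
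\end{proof}

We treat type $(1,0)$ first, since it contains the whole idea and is the only case that concerns statement \ref{stat:MZ}.ii.

\begin{prop}\label{prop:ten}
If $M$ is of type $(1,0)$ and satisfies $(\mathrm H_N)$ for some $N$, then all the $\bX^-_s(z)$ vanish on $M$, and $\sK^2=1$.
\end{prop}
\begin{proof}
By \eqref{eq:comm}, $B_s(v)=\bK^+_0(v)-\bK^-_0(v)=:\Phi(v)$ does not depend on $s$. Its constant term is $\sK^{-1}-\sK$. Suppose $N\geq1$. The left-hand sides of \eqref{eq:key} are polynomials in $q^{2s}$, so by (F1) we may replace $q^{2s}$ by $0$. As $R(0)$ is a nonzero monomial in the $z_j$, we get $\Pi\Phi(v)=\Phi(v)\Pi=0$. Taking constant terms and using \eqref{eq:weight},
\[
\Pi=\sK^2\,\Pi=q^{-4N}\,\Pi\,\sK^2=q^{-4N}\,\Pi\,.
\]
Hence $\Pi=0$, so $(\mathrm H_N)$ implies $(\mathrm H_{N-1})$. We conclude that $(\mathrm H_0)$ holds. Then $\Phi(v)=0$, and $\sK^2=1$.
\end{proof}

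\begin{thm}\label{thm:vanish}
Let $M$ be any module that satisfies $(\mathrm H_N)$ for some $N$, for instance a weight-finite module. Then, on $M$, for all $r\in\Z$ and $m\geq1$,
\[
\bX^\pm_r(z)=0\,,\qquad\bK^\pm_{\pm m}(z)=0\,,\qquad\bK^\pm_0(z)=\sK\,,\qquad\bc^\pm(z)=\sfc\,,\qquad\sK^2=\sfc^2=\sC^2=1\,.
\]
\end{thm}
\begin{proof}
We first show that $\sC^2=\sfc^2=1$. Apply lemma \ref{lem:sl2} to the triples \eqref{eq:triple}. The commuting operators $\sC^{2n}\sfc^{-2s}\sK^2$ are all diagonalizable, with eigenvalues among the $q^{2j}$, $|j|\leq N$. Hence $M$ is spanned by joint eigenvectors of $\sC^2$, $\sfc^2$ and $\sK^2$, with eigenvalues of the form $q^{2a}$, $q^{2b}$ and $q^{2j}$. These satisfy $|j+na-sb|\leq N$ for all $n,s\in\Z$, so $a=b=0$.

Next we make the dependence of $B_s(v)$ on $s$ explicit. The coefficient of $z^0$ in \eqref{eq:comm} is
\begin{equation}\label{eq:Bs}
B_s(v)=\gamma^-_s(\sC v)\bK^+_0(v)-\gamma^+_s(v)\bK^-_0(\sC v)\,.
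\end{equation}
There is a unique power series $g^\pm(z)$ in $z^{\mp1}$, with central coefficients and constant term $1$, such that
\[
g^\pm(z)=\sfc\,\bc^\pm(\sC^{-1/2}z)\,g^\pm(q^2z)\,.
\]
Indeed, its coefficients are determined recursively, since $1-q^{\mp2n}\neq0$ for $n\geq1$. The product defining $\gamma^\pm_s$ now telescopes to $\gamma^\pm_s(z)=\sfc^s\,g^\pm(q^{2s}z)\,g^\pm(z)^{-1}$. With $x=q^{2s}$, we obtain
\[
\sfc^sB_s(v)=g^-(\sC xv)A^+(v)-g^+(xv)A^-(v)\,,
\]
where
\[
A^+(v)=g^-(\sC v)^{-1}\bK^+_0(v)=\sum_{n\in\N}A^+_nv^n\,,\qquad A^-(v)=g^+(v)^{-1}\bK^-_0(\sC v)\,.
\]
These two series do not depend on $s$. We have $A^+_0=\sK^{-1}$, and $A^-(v)$ is a power series in $v^{-1}$.

Suppose $N\geq1$. Insert this expression in the first identity of \eqref{eq:key}, and take the coefficient of $v^n$ with $n\geq1$. The term containing $A^+$ contributes a polynomial in $x$ with constant term $R(0)\,\Pi A^+_n$. In the term containing $A^-$, only the powers $(xv)^i$ of $R(xv)g^+(xv)$ with $n\leq i\leq N$ contribute, so we get a polynomial in $x$ without constant term. By (F1), $\Pi A^+_n=0$. The second identity of \eqref{eq:key} gives $A^+_n\Pi=0$ in the same way. Thus
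\[
\Pi A^+(v)=\Pi\,\sK^{-1}\qquad\text{and}\qquad A^+(v)\,\Pi=\sK^{-1}\Pi\,.
\]
Relation \eqref{eq:KX2} for $\bK^+_0(v)$ also holds for its central multiple $A^+(v)$. Applying it $N$ times yields
\[
\prod_{j=1}^N(\sC v-q^{-2}z_j)\;\sK^{-1}\Pi=\prod_{j=1}^N(\sC q^{-2}v-z_j)\;\Pi\,\sK^{-1}\,.
\]
The coefficient of $v^N$ reads $\sK^{-1}\Pi=q^{-2N}\Pi\sK^{-1}$, whereas \eqref{eq:weight} gives $\sK^{-1}\Pi=q^{2N}\Pi\sK^{-1}$. Hence $\Pi=0$. By descending induction on $N$, all the $\bX^-_s(z)$ vanish.

Relation \eqref{eq:comm} with $(r,s)=(m,0)$ and $(0,-m)$ now gives $\bK^\pm_{\pm m}(z)=0$ for $m\geq1$. Since $B_s(v)=0$, the two terms of \eqref{eq:Bs} are equal. One is a power series in $v$ and the other in $v^{-1}$, so both are constant. For $s=0$, this gives $\bK^\pm_0(z)=\sK=\sK^{-1}$. For $s=-1$, it then gives $\bc^\pm(z)=\sfc$. Finally, $\sK^2=1$ and \eqref{eq:weight} force $\bX^+_r(z)=0$.
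\end{proof}

\subsection{The classification}
Let $\zeta,\epsilon,\eta\in\mathbb K$ satisfy $\zeta^4=\epsilon^2=\eta^2=1$, and let $V$ be a simple $\F[\sD_2^{\pm1}]$-module. We write $V_{\zeta,\epsilon,\eta}$ for the space $V$ with $\sC^{1/2}=\zeta$, $\bc^\pm(z)=\epsilon$, $\bK^\pm_0(z)=\eta$, and all the other currents equal to zero.

\begin{thm}\label{thm:class}\leavevmode
\begin{enumerate}[i.]
\item Up to isomorphism, the simple weight-finite $\Udd'(\aone)$-modules are exactly the $V_{\zeta,\epsilon,\eta}$. The triple $(\zeta,\epsilon,\eta)$ and the isomorphism class of $V$ are uniquely determined.
\item Each of them is highest $t$-weight, and is the twist of one of type $(1,0)$ by an element of the group generated by $\tau$, $\sigma$ and $\rho'$.
\item The highest $t$-weight spaces of those of type $(1,0)$ are exactly the line $\F_1$, attached to $P=1$, and its twist by $\rho$.
\end{enumerate}
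\end{thm}
\begin{proof}
The relations hold on $V_{\zeta,\epsilon,\eta}$. Indeed, when $m=n=0$ and $\sC^2=1$, the polynomial prefactors on the two sides of \eqref{eq:KK} agree, and so do those of \eqref{eq:KK2}. When $r+s=0$, the two terms on the right of \eqref{eq:comm} cancel. All other instances of \eqref{eq:KK}--\eqref{eq:comm} read $0=0$. The module is simple and finite-dimensional, and $\Udd^0(\aone)$ acts on it by scalars. It is therefore weight-finite and highest $t$-weight, with one-dimensional $t$-weight spaces.

Conversely, let $M$ be simple and weight-finite. By theorem \ref{thm:vanish}, the algebra acts through the commuting operators $\sC^{1/2}$, $\sfc$, $\sK$ and $\sD_2^{\pm1}$. The first three have order dividing $4$, so they are diagonalizable over $\F$, hence scalar by simplicity. This proves i. For ii., note that $\tau$ multiplies $\zeta$ by $\sqrt{-1}$ and that $\rho'$ changes the sign of $\epsilon$. For iii., note that $\kappa_1=-1$ and that $\rho$ changes the sign of $\eta$.
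\end{proof}

The modules with $\epsilon=-1$ contradict statement \ref{stat:MZ}.i, because $\tau$ and $\sigma$ fix $\sfc$. The modules $V_{1,1,\pm1}$ contradict the ``only if'' half of statement \ref{stat:MZ}.ii, because $\ell$-dominance requires $d\geq1$. These defects are minor. Let us \emph{amend} the statement by adding $\rho'$ to the group in i., and by allowing $d=0$ and a twist by $\rho$ in ii.

\begin{cor}\label{cor:amend}
Part i. and the ``only if'' half of part ii. of the amended statement hold for all modules. For Hausdorff topological modules, the ``if'' half holds as well, but no degree $d\geq1$ occurs.
\end{cor}
\begin{proof}
The first assertion is contained in theorem \ref{thm:class}. A Hausdorff topological module satisfies $(\mathrm H_0)$ by proposition \ref{prop:top}, so $\sK^2=1$ on it by theorem \ref{thm:vanish}. If it is $t$-weight, it is thus weight-finite. Moreover, the eigenvalue $\kappa_P(\infty)=-q^d$ of $\sK$ can occur only for $d=0$.
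\end{proof}

\section{Highest $t$-weight modules that are not weight-finite}
\label{sec:counter}
By proposition \ref{prop:ten}, an $\ell$-dominant module of degree $d\geq1$ never occurs inside a weight-finite one. It remains to see that the ``if'' half of statement \ref{stat:MZ}.ii is false, and not merely empty, when continuity is not imposed.

\begin{thm}\label{thm:counter}
Let $P\in\F[u]$ have degree $d\geq1$, with $P(0)=1$. There is a simple highest $t$-weight $\Udd'(\aone)$-module of type $(1,0)$ with highest $t$-weight space $\F_P$. The module $\F_P$ is simple and $t$-dominant, but this $\Udd'(\aone)$-module is not weight-finite.
\end{thm}
\begin{proof}
\emph{A free module.} Let $T=\bigoplus_nT_n$ be the free algebra on symbols indexed by $\Z^2$, graded by length. Let the modes $\sX^-_{s,n}$ act by left multiplication by these symbols. The coefficients of the series
\[
w(\mathbf s;\mathbf z)=\bX^-_{s_1}(z_1)\cdots\bX^-_{s_n}(z_n).1\,,\qquad\mathbf s\in\Z^n,
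\]
form a basis of $T_n$. Set $\sC^{1/2}=\bc^\pm(z)=1$ and $\bK^\pm_{\pm m}(z)=0$ for $m\geq1$, and define
\begin{equation}\label{eq:Kact}
\bK^\pm_0(v)\,w(\mathbf s;\mathbf z)=\bigg(\kappa_P(v)\prod_{j=1}^n\frac{q^{-2}v-z_j}{v-q^{-2}z_j}\bigg)_{|v|^{\pm1}\ll1}w(\mathbf s;\mathbf z)\,.
\end{equation}
Each power of $v$ has a Laurent polynomial in the $z_j$ as its coefficient, so this defines commuting operators. On $T_n$ we have $\sK=-q^{d-2n}$ and $\sK^+_{0,0}=\sK^{-1}$. Put $\Phi(v)=\bK^+_0(v)-\bK^-_0(v)$. Since $T$ is free, we may define $\bX^+_r(v)$ recursively by $\bX^+_r(v).1=0$ and
\begin{equation}\label{eq:comm0}
(q-q^{-1})[\bX^+_r(v),\bX^-_s(z)]=\delta_{r+s,0}\,\delta(v/z)\,\Phi(z)\,.
\end{equation}
This is relation \eqref{eq:comm}, and relations \eqref{eq:KK} and \eqref{eq:KK2} are clear. Relations \eqref{eq:KX} and \eqref{eq:KX2} reduce to
\begin{equation}\label{eq:KX0}
(v-q^{\pm2}z)\,\bK^\varepsilon_0(v)\bX^\pm_r(z)=(q^{\pm2}v-z)\,\bX^\pm_r(z)\bK^\varepsilon_0(v)\,,\qquad\varepsilon\in\{+,-\}\,.
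\end{equation}
For $\bX^-$, this follows from \eqref{eq:Kact}. For $\bX^+$, observe that $\bX^+_r(z)w(\mathbf s;\mathbf z)$ is a sum of terms in which the $j$th current has been removed and a factor $\delta(z/z_j)$ appears. In such a term, applying $\bK^\varepsilon_0(v)$ before $\bX^+_r(z)$ rather than after it produces the extra factor $(q^{-2}v-z)/(v-q^{-2}z)$. This factor equals $(v-q^2z)/(q^2v-z)$, as required.

\smallskip\noindent\emph{Its simple quotient.} Let $J_n\subseteq T_n$ consist of the vectors killed by every product of $n$ modes of the $\bX^+_r$, so that $J_0=0$. The sum $J=\bigoplus_nJ_n$ is clearly stable under the $\bX^+_r$. It is stable under the $\bK^\pm_0$, because \eqref{eq:KX0} lets us move their modes to the left of modes of $\bX^+_r$. It is then stable under the $\bX^-_s$, by \eqref{eq:comm0}. In the quotient $L=T/J=\bigoplus_nL_n$,
\begin{equation}\label{eq:nosing}
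\text{a vector of $L_n$, $n\geq1$, that is killed by all the $\bX^+_r(z)$ is zero.}
\end{equation}
Since $\sK$ separates the $L_n$, every nonzero submodule of $L$ contains a nonzero homogeneous vector, and hence contains $1$. Thus $L$ is simple.

We now check \eqref{eq:XX} on $L$. Let $S^\pm$ be its left-hand side minus its right-hand side. By \eqref{eq:comm0},
\begin{align*}
\mp(q-q^{-1})[\bX^\mp_t(u),S^\pm]={}&\delta_{t+r,0}\,\delta(u/v)\big\{(v-q^{\pm2}z)\Phi(v)\bX^\pm_s(z)-(q^{\pm2}v-z)\bX^\pm_s(z)\Phi(v)\big\}\\
&+\delta_{t+s,0}\,\delta(u/z)\big\{(z-q^{\pm2}v)\Phi(z)\bX^\pm_r(v)-(q^{\pm2}z-v)\bX^\pm_r(v)\Phi(z)\big\}\,.
\end{align*}
Both braces vanish by \eqref{eq:KX0}. So $S^+$ commutes with the $\bX^-_t$ and kills $1$, whence $S^+=0$. Likewise $S^-$ commutes with the $\bX^+_t$. Any product of $n+2$ modes of the $\bX^+_t$ kills $T_n$, so the coefficients of $S^-$ map $T_n$ into $J_{n+2}$. Thus $S^-=0$ on $L$.

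\smallskip\noindent\emph{The $t$-weight property.} The space $T$ is graded by the multiset $\{s_1,\dots,s_n\}$. So is $J$, because a product of $n$ modes of the $\bX^+_r$ is nonzero on at most one graded component of $T_n$. This gives a decomposition of $L$ into countably many components, each stable under the $\bK$ currents. We show that they are finite-dimensional.

Define nonzero Laurent polynomials by $Q_0=1$ and
\[
Q_n(z)=P(1/z)\,Q_{n-1}(z)\,Q_{n-1}(q^2z)^{n-1}\,.
\]
It suffices to prove that $Q_n(z_j)\,w(\mathbf s;\mathbf z)=0$ in $L$ for $\mathbf s\in\Z^n$ and $1\leq j\leq n$, since the coefficients of $w(\mathbf s;\mathbf z)$ then satisfy a linear recurrence in each index. We argue by induction on $n$, writing $w(\mathbf s;\mathbf z)=\bX^-_{s_1}(z_1)w'$. For $j\geq2$, the claim follows from the induction hypothesis. For $j=1$, by \eqref{eq:nosing} and \eqref{eq:comm0}, it is enough that $Q_n(z_1)$ kill both
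\[
\bX^-_{s_1}(z_1)\bX^+_r(v)w'\qquad\text{and}\qquad\Phi(z_1)w'\,.
\]
The first is killed by $Q_{n-1}(z_1)$, by induction. By \eqref{eq:Kact}, the second is killed by $P(1/z_1)\prod_{j\geq2}(q^2z_1-z_j)$, and hence by its multiple
\[
P(1/z_1)\prod_{j\geq2}\big(Q_{n-1}(q^2z_1)-Q_{n-1}(z_j)\big)\,.
\]
Since $Q_{n-1}(z_j)w'=0$ for $j\geq2$, it is killed by $P(1/z_1)Q_{n-1}(q^2z_1)^{n-1}$. This proves the claim.

Splitting each component into indecomposable summands gives the decomposition required in definition \ref{def:tweight}.iii. One of the summands is $L_0=\F_P$.

\smallskip\noindent\emph{The grading operators.} Let $\sD_1$ act on the component of $\{s_1,\dots,s_n\}$ by $q^{s_1+\dots+s_n}$. For $i\in\Z$, let $L^{(i)}$ be a copy of $L$ on which the argument $z$ of every current is replaced by $q^iz$. Let $\sD_2$ map $L^{(i)}$ identically onto $L^{(i+1)}$. Then all the relations of $\Udd(\aone)$ hold on $\widetilde L=\bigoplus_iL^{(i)}$.

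Under the currents, the $L^{(i)}$ are simple. They are pairwise non-isomorphic, because the functions $\kappa_P(q^iz)$ are distinct. A nonzero $\Udd'(\aone)$-submodule of $\widetilde L$ therefore contains one $L^{(i)}$, and then all of them. So $\widetilde L$ is a simple highest $t$-weight module of type $(1,0)$, with highest $t$-weight space $\F_P\subset L^{(0)}$.

The line $\F_P$ is simple and $\ell$-dominant of degree $d$. It is $t$-dominant because the $\bK^\pm_{\pm m}(z)$ with $m\geq1$ vanish on it. Since $\sK^2=q^{2d}\neq1$ on $\F_P$, proposition \ref{prop:ten} shows that $\widetilde L$ is not weight-finite.
\end{proof}

\begin{rem}
For odd $d$, the last step can be checked without section \ref{sec:tweight}. By \eqref{eq:comm0},
\[
\sX^+_{-n,0}\cdots\sX^+_{-1,0}\,\sX^-_{1,0}\cdots\sX^-_{n,0}.1=\prod_{j=0}^{n-1}[d-2j]_q\neq0\,,
\]
so $-q^{d-2n}$ is an eigenvalue of $\sK$ for every $n\in\N$.
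\end{rem}

\begin{rem}
We can now locate the gap in \cite{MZ20}. The evaluation modules of \cite[Section 5.9]{MZ20} are defined as quotients by the action of an ideal $\mathcal J$, and the intended highest $t$-weight vector is not shown to survive in the quotient. On that vector $\sK$ would act by $-q^{\deg P}$. By proposition \ref{prop:ten}, it must vanish in any weight-finite module when $P\neq1$. Separately, the modes $\sX^\pm_{r,m}$ are nonzero in $\Udd(\aone)$ by theorem \ref{thm:counter}. Proposition \ref{prop:top} thus shows that $\bigcap_n\dot\Omega_n\neq\{0\}$, contrary to \cite[Proposition 3.6]{MZ20}.

These conclusions concern the algebra of definition \ref{def:Udd}. We make no claim about modules over the quantum toroidal algebra in its usual presentation, which \cite{MZ19} relates to $\Udd'(\aone)$ only after completion.
\end{rem}

\appendix
\section{A lemma about $\mathrm U_q(\aone)$}
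The following fact is standard; compare \cite[Section 2.3]{Jantzen}.

\begin{lem}\label{lem:sl2}
Let $e$, $f$, $k$ be operators on an $\F$-vector space that satisfy \eqref{eq:sl2}, with $k$ invertible. If $f^{N+1}=0$, then $\prod_{j=-N}^N(k^2-q^{2j})=0$.
\end{lem}
\begin{proof}
Suppose $f^nh(k)=0$, where $n\geq1$ and $h$ is a nonzero Laurent polynomial. Since $e\,h(q^2k)=h(k)\,e$, we get $[e,f^n]\,h(k)h(q^2k)=0$. In view of
\[
[e,f^n]=[n]_q\,f^{n-1}\,\frac{q^{1-n}k-q^{n-1}k^{-1}}{q-q^{-1}}\,,
\]
an identity of the same form holds for $n-1$. Starting from $n=N+1$ and $h=1$, we find that $k$ is annihilated by a nonzero polynomial. By (F2), $e$ is nilpotent. The algebra $A$ generated by $e$, $f$ and $k^{\pm1}$ is therefore spanned by finitely many monomials $f^ak^be^c$.

Every finite-dimensional $\mathrm U_q(\aone)$-module is a direct sum of simple ones. On a simple module of dimension $m+1$, we have $f^m\neq0$, and $k$ is diagonalizable with eigenvalues among the $\pm q^j$, $|j|\leq m$ \cite[Theorems 2.6 and 2.9]{Jantzen}. Apply this to $A$ acting on itself by left multiplication. Only $m\leq N$ can occur, and the claim follows.
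\end{proof}

\begin{thebibliography}{MZ20}
\bibitem[CP91]{CP91} V.~Chari and A.~Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. \textbf{142} (1991), 261--283.
\bibitem[CP00]{CP00} V.~Chari and A.~Pressley, \emph{Integrable and Weyl modules for quantum affine $sl_2$}, arXiv:math/0007123.
\bibitem[CP01]{CP01} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223; arXiv:math/0004174.
\bibitem[Jan96]{Jantzen} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics, vol.~6, Amer. Math. Soc., 1996.
\bibitem[Kac90]{Kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third ed., Cambridge University Press, 1990.
\bibitem[MY12]{MY} E.~Mukhin and C.~A.~S.~Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, arXiv:1204.2769.
\bibitem[MZ19]{MZ19} E.~Mounzer and R.~Zegers, \emph{On double quantum affinization: 1. Type $\mathfrak a_1$}, arXiv:1903.00418; Ann. Inst. Fourier \textbf{75} (2025), no.~6, 2359--2422.
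\bibitem[MZ20]{MZ20} E.~Mounzer and R.~Zegers, \emph{Weight-finite modules over the quantum affine and double quantum affine algebras of type $\mathfrak a_1$}, arXiv:2007.02030.
\end{thebibliography}

\end{document}
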